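\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\Ass{\operatorname{Ass}}
\def\cc{\mathfrak{c}}
\def\E{\mathcal{E}}
\def\Ext{\operatorname{Ext}}
\def\F{\mathcal{F}}
\def\ge{\geqslant}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\le{\leqslant}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\PP{\mathfrak{P}}
\def\pd{\operatorname{pd}}
\def\Proj{\operatorname{Proj}}
\def\q{\mathfrak{q}}
\def\QQ{\mathbb{Q}}
\def\rank{\operatorname{rank}}
\def\spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{tr}}

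\begin{document}
\title[Conormal modules of finite injective dimension]{Conormal modules of finite injective dimension and reduction to codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a regular local ring $Q$ such that $I/I^2$ has finite injective dimension over $R=Q/I$. Gheibi and Kimura showed that $I$ is a complete intersection if it is licci. In equicharacteristic zero, we show that it is enough for $I$ to be licci, or for $R$ to be Gorenstein, at the primes of $R$ of height at most one. In particular, the conclusion holds for every normal ring $R$, whatever its class group. We also prove it for syzygetic ideals, toric ideals, level algebras, and graded Artinian algebras. In arbitrary characteristic, we prove it for all perfect ideals of height three in Gorenstein local rings.
\end{abstract}
\maketitle

\section{Introduction}

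Let $I$ be an ideal of finite projective dimension in a Noetherian local ring $Q$, and put $R=Q/I$. A conjecture of Vasconcelos predicted that $I$ is a complete intersection as soon as $I/I^2$ has finite projective dimension over $R$. Avramov and Herzog \cite{AH} verified this for graded rings of characteristic zero, and Briggs \cite{B} settled it in general. This paper concerns the injective counterpart of that theorem, whose history is described in \cite[Section 5]{A} and \cite[Section 1]{GK}.

\medskip
\noindent\textbf{Question.} Suppose that $Q$ is regular and $\id_R(I/I^2)<\infty$. Is $I$ a complete intersection?
\medskip

By the theorem of Briggs, the problem is to prove that $R$ is Gorenstein. Gheibi and Takahashi \cite[Theorem 4.8]{GT} did this for almost complete intersections, and Asgharzadeh \cite{A} for proper powers of prime ideals. The strongest results known to us are those of Gheibi and Kimura \cite{GK}. Their main theorem answers the question for \emph{licci} ideals, that is, those in the linkage class of a complete intersection. They also treat ideals with $\mu(I)\le\height(I)+2$, monomial ideals, and normal domains whose class group is torsionfree.

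Our main result shows that, in characteristic zero, linkage is needed only in codimension one. Even there it may be replaced by any of four other conditions. Recall that $I$ is \emph{syzygetic} if $\Sym^2_Q(I)\to I^2$ is bijective. We call a local ring \emph{quasi-homogeneous} if its completion is that of a finitely generated positively graded algebra over a field at the irrelevant ideal.

\medskip
\noindent\textbf{Theorem A.}
{\itshape Let $Q$ be a regular local ring containing $\QQ$, and let $R=Q/I$ be a nonzero quotient with $\id_R(I/I^2)<\infty$. Assume that each prime ideal $\q\supseteq I$ with $\height(\q/I)\le1$ satisfies at least one of the following conditions:
\begin{enumerate}[\rm (1)]
\item $R_\q$ is Gorenstein.
\item $I_\q$ is licci.
\item $I_\q$ is syzygetic.
\item $\q\notin\Ass_Q(I/I^2)$.
\item $R_\q$ is quasi-homogeneous.
\end{enumerate}
Then $I$ is a complete intersection.}
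\medskip

Thus the question has a positive answer in characteristic zero for all normal rings, which removes the hypothesis on the class group from \cite[Theorem C]{GK}. The same holds for all affine semigroup rings, normal or not, and for all ideals of linear type; see Corollary \ref{classes}.

The passage from codimension one to the whole ring requires much less than finite injective dimension.

\medskip
\noindent\textbf{Theorem B.}
\emph{Let $Q$ be a regular local ring containing $\QQ$, and let $R=Q/I$ be a nonzero quotient. Assume that $I/I^2$ is a homomorphic image of a finitely generated $R$-module of finite injective dimension. If $R$ is Gorenstein in codimension one, then $R$ is Gorenstein.}
\medskip

To prove this, we differentiate along valuations centered on the blowup of $I$. This produces an element of the canonical module that is a minimal generator at every prime.

Condition (5) in Theorem A comes from the next result.

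\medskip
\noindent\textbf{Theorem C.}
{\itshape Let $Q$ be a positively graded polynomial ring over a field of characteristic zero, with irrelevant ideal $\n$. Let $I\subseteq\n$ be a homogeneous ideal, put $R=Q/I$, and assume $\id_{R_\n}(I/I^2)_\n<\infty$. Then $I$ is a complete intersection in each of the following cases:
\begin{enumerate}[\rm (1)]
\item Either $I$ or the canonical module of $R$ is generated in a single degree.
\item $\dim R=1$ and $R$ is generically Gorenstein.
\item $\dim R=0$.
\end{enumerate}}
\medskip

Perfect ideals of height two are licci, whereas those of height three need not be. Our last result covers the latter over the same ambient rings as \cite[Theorem A]{GK}, in any characteristic.

\medskip
\noindent\textbf{Theorem D.}
\emph{Let $Q$ be a Gorenstein local ring, and let $I$ be a proper ideal of finite projective dimension and of height at most three. If $\id_{Q/I}(I/I^2)<\infty$, then $I$ is a complete intersection.}
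\medskip

We do not settle the question in full; Remark \ref{left} describes what remains in characteristic zero. Theorem A uses \cite[Theorem A]{GK} for condition (2), and does not supersede that result when $Q$ is singular or does not contain $\QQ$.

Section 2 contains the proof of Theorem B. Section 3 introduces a trace construction and applies it to conditions (3) and (4). Section 4 proves Theorem C and then Theorem A. Theorem D is proved in Section 5.

\begin{conv}
All the theorems are trivial for $I=0$. Unless stated otherwise, $(Q,\n,k)$ is a Gorenstein local ring and $I$ is a nonzero proper ideal of finite projective dimension, so that $\height(I)>0$. We put $R=Q/I$ and $C=I/I^2$. When $R$ is Cohen--Macaulay, $\omega$ is its canonical module and $M=\Hom_R(\omega,C)$. The fiber cone of $I$ is $\F=\bigoplus_{i\ge0}I^i/\n I^i$, and $\overline h\in\F_1$ is the class of an element $h$ of $I$ or of $C$. Recall that $\dim\F\ge\height(I)$. A derivation $\partial$ of $Q$ induces an $R$-linear map $C\to R$, again written $\partial$. We abbreviate $\partial/\partial x_l$ to $\partial_l$.
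\end{conv}

\section{Reduction to codimension one}

The goal of this section is Theorem B. We begin by collecting the known facts on which the paper relies.

\begin{rem}\label{facts}
(1) Let $N\ne0$ be a finitely generated $R$-module of finite injective dimension. Then $R$ is Cohen--Macaulay, $\Hom_R(\omega,N)$ has finite projective dimension, and the evaluation map $\omega\otimes_R\Hom_R(\omega,N)\to N$ is bijective. If $N$ is maximal Cohen--Macaulay, then $\Hom_R(\omega,N)$ is free. See \cite{Sh} and \cite[Exercise 3.3.28 and Section 9.6]{BH}.

(2) If $R$ is Gorenstein and $\id_RC<\infty$, then $\pd_RC<\infty$. Hence $I$ is a complete intersection by \cite[Theorem A]{B}.

(3) Let $R$ be Cohen--Macaulay. Then $\Hom_R(\omega,\omega)=R$ and $\Ext^1_R(\omega,\omega)=0$. So for $\lambda\in\Hom_R(\omega,R)$ and $w\in\omega$ there is a unique $\lambda^*(w)\in R$ such that
\begin{equation}\label{HV}
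\lambda(v)w=\lambda^*(w)v\qquad\text{for all }v\in\omega.
\end{equation}
This observation is due to Huneke and Vraciu \cite[Section 2]{HV}.

(4) Let $Q$ be regular and contain $\QQ$. The map $Q\to\widehat Q\cong k[[x_1,\ldots,x_n]]\to\overline k[[x_1,\ldots,x_n]]$ is flat and local, and its closed fiber is a field. Base change along it preserves canonical modules, as well as the depth and injective dimension of finitely generated $R$-modules. If $R$ is Cohen--Macaulay, its non-Gorenstein locus is the support of $\bigwedge^2\omega$. Hence being Gorenstein, generically Gorenstein, or Gorenstein in codimension one is unaffected by this base change.
\end{rem}

We shall look for a nonzero $R$-linear map $u:\omega\to k$ with the following property:
\begin{equation}\label{star}\tag{$*$}
\overline{\phi(v)}\text{ is nilpotent in }\F\text{ for all }\phi\in M\text{ and }v\in\ker u.
\end{equation}
The next lemma explains why.

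\begin{lem}\label{basic}
Suppose that $R$ is Cohen--Macaulay, that $\omega\otimes_RM\to C$ is surjective, and that $u\ne0$ satisfies \eqref{star}. Take $w\in\omega$ with $u(w)\ne0$. Let $\phi_1,\ldots,\phi_a$ generate $M$, and let $f_j\in I$ lift $\phi_j(w)$.
\begin{enumerate}[\rm (1)]
\item The ideal $J=(f_1,\ldots,f_a)$ is a reduction of $I$, and some $\overline{f_j}$ is not nilpotent.
\item One has $w\notin\p\omega_\p$ for every $\p\in\spec R$.
\item If $R$ is Gorenstein in codimension one, then $R$ is Gorenstein.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\omega=Rw+\ker u$, the space $\F_1$ is spanned by the $\overline{f_j}$ together with nilpotent elements. Since $\dim\F>0$, not all $\overline{f_j}$ are nilpotent. Moreover, $\F/(\overline{f_1},\ldots,\overline{f_a})$ vanishes in large degrees, so $I^{i+1}=JI^i$ for $i\gg0$ by Nakayama's lemma.

(2) Write $\p=\q/I$. If $w\in\p\omega_\p$, then $J_\q\subseteq\q I_\q$. By (1) and Nakayama's lemma, $I_\q$ is nilpotent. This contradicts $\height(I)>0$.

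(3) By (2), the map $R\to\omega$ sending $1$ to $w$ is bijective at each prime of height at most one. It is therefore injective, and any associated prime $\p$ of its cokernel has height at least two. Then $R_\p$ and $\omega_\p$ have depth at least two, so the cokernel has positive depth at $\p$. Thus no such $\p$ exists, and $\omega\cong R$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{exist}
Let $Q=k[[x_1,\ldots,x_n]]$, where $k$ is algebraically closed of characteristic zero. Suppose that $R$ is Cohen--Macaulay and $\omega\otimes_RM\to C$ is surjective. Then some nonzero $u:\omega\to k$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
Fix a minimal prime $\PP$ of $\F$. It does not contain $\F_1$, since $\dim\F>0$. We first construct a nonzero $R$-linear map $u_\PP:\omega\to k$ such that
\begin{equation}\label{onP}
\overline{\phi(v)}\in\PP\qquad\text{for all }\phi\in M\text{ and }v\in\ker u_\PP.
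\end{equation}
Choose $\phi_1\in M$ and $w_1\in\omega$ with $\overline{\phi_1(w_1)}\notin\PP$, and lift $\phi_1(w_1)$ to $f\in I$. Regard $\PP$ as a point of the closed fiber $\Proj\F$ of the blowup of $I$. Its local ring on the blowup is a localization of $Q[I/f]$. This Noetherian local domain is dominated by a discrete valuation ring \cite[Theorem 6.3.3]{SH}, whose completion we call $O$. In characteristic zero we can write $O=\kappa[[t]]$ with a field $\kappa\supseteq k$. We have $\n O\subseteq tO$ and $IO=fO=t^mO$ for some $m\ge1$. For $h\in I$, let $L(h)\in\kappa$ be the coefficient of $t^m$ in $h$. Then $L(h)=0$ if and only if $h/f\in tO$, that is, if and only if $\overline h\in\PP$.

Define an $R$-linear map $\rho:\omega\to O/t^mO$ by sending $v$ to the class of $h/f$, where $h\in I$ lifts $\phi_1(v)$. It is well defined because $I^2/f\subseteq t^mO$, and $\rho(w_1)=1$. Let $u_\PP:\omega\to\kappa$ be its reduction modulo $t$. Applying $\rho$ to \eqref{HV} with $w=w_1$ gives $\lambda(v)=\lambda^*(w_1)\rho(v)$ in $O/t^mO$. Comparing with the case $v=w_1$, we obtain
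\begin{equation}\label{prop}
\lambda(v)=\rho(v)\lambda(w_1)\quad\text{in }O/t^mO
\end{equation}
for all $\lambda\in\Hom_R(\omega,R)$ and $v\in\omega$.

Let $\phi\in M$ and $v\in\omega$, and let $h,h_1\in I$ lift $\phi(v),\phi(w_1)$. Taking $\lambda=\partial_l\phi$ in \eqref{prop} shows that $\partial_lh\equiv\rho(v)\partial_lh_1$ modulo $t^m$. Let $D$ be a $k$-derivation of $O$ with $D(tO)\subseteq tO$. On $Q$ it agrees with $\sum_lD(x_l)\partial_l$ by continuity, and each $D(x_l)$ lies in $tO$. Hence
\begin{equation}\label{D}
D(h)\equiv\rho(v)D(h_1)\pmod{t^{m+1}}.
\end{equation}
Take $D=t\,d/dt$ and compare coefficients of $t^m$. As $m\ne0$ in $\kappa$, we get
\begin{equation}\label{L}
L(h)=u_\PP(v)L(h_1).
\end{equation}
This proves \eqref{onP}.

To see that $u_\PP$ has values in $k$, let $D$ be a $k$-derivation of $\kappa$, acting on $O$ coefficientwise. Take $\phi=\phi_1$ and $h_1=f$. Then \eqref{D} gives $D(L(h))=u_\PP(v)D(L(f))$. Applying $D$ to \eqref{L} and subtracting, we find $D(u_\PP(v))L(f)=0$. Since $L(f)\ne0$, every $k$-derivation of $\kappa$ kills $u_\PP(v)$. In characteristic zero this forces $u_\PP(v)$ to be algebraic over $k$, and so $u_\PP(v)\in k$.

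It remains to show that $\ker u_\PP$ is independent of $\PP$. Suppose that two minimal primes $\PP$ and $\PP'$ are contained in some $\mathfrak Q\in\Proj\F$. If their kernels were different, then the two kernels would add up to $\omega$. By \eqref{onP} we would have $\F_1\subseteq\mathfrak Q$, which is absurd. So components of $\Proj\F$ that meet give the same kernel. As $Q$ is normal, $\Proj\F$ is connected by Zariski's theorem \cite[Corollary III.11.4]{Ha}. Thus all the kernels coincide, and any $u_\PP$ satisfies \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Remark \ref{facts}(1), $R$ is Cohen--Macaulay and $C$ is a quotient of a finite direct sum of copies of $\omega$. By Remark \ref{facts}(4), we may assume that $Q$ is as in Proposition \ref{exist}. That proposition and Lemma \ref{basic}(3) give the assertion.
\end{proof}

\section{Syzygetic ideals and torsionfree conormal modules}

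We now turn to rings of dimension at most one. Here the idea is to show that the entries of a presentation of $\omega$ generate an ideal stable under differentiation. The construction is an elementary version of taking the trace of an Atiyah class. The interchange of two copies of $\omega$ that appears in it is also used in \cite[Lemma 2.1]{GK}.

Throughout this section we assume $\id_RC<\infty$ and $\dim R\le1$. We identify $C$ with $\omega\otimes_RM$. There is a minimal free resolution
$$
0\to P_1\xrightarrow{\psi}P_0\to M\to0
$$
over $R$, where $P_1$ may be zero. Lift $\psi$ to a map $\widetilde\psi:\widetilde P_1\to\widetilde P_0$ of free $Q$-modules. Let $w_1,\ldots,w_r$ minimally generate $\omega$, and let $Z$ be the kernel of the map $Q^r\to\omega$ given by $e_i\mapsto w_i$. Choose a $Q$-linear map
$$
\Phi:Q^r\otimes_Q\widetilde P_0\to I
$$
lifting the surjection onto $\omega\otimes_RM=C$. By right exactness of the tensor product,
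$$
\Phi^{-1}(I^2)=Z\otimes\widetilde P_0+(1\otimes\widetilde\psi)(Q^r\otimes\widetilde P_1).
$$

Over the total ring of fractions $T$ of $R$, the resolution splits and $M$ becomes free of rank $q=\rank P_0-\rank P_1$. Let $X$ be a torsionfree $R$-module. Then $X\otimes\psi$ is injective. A map $\gamma:M\to X\otimes_RM$ therefore lifts to a compatible pair of maps $\gamma_i:P_i\to X\otimes_RP_i$. These are square matrices with entries in $X$, and we put $\tr\gamma=\tr\gamma_0-\tr\gamma_1\in X$. In $X\otimes_RT$ this is the ordinary trace of $\gamma\otimes T$. In particular, for $x\in X$, $\xi\in\Hom_R(M,X)$ and $\phi'\in M$, one has
$$
\tr(\phi\mapsto x\otimes\phi)=qx\qquad\text{and}\qquad\tr(\phi\mapsto\xi(\phi)\otimes\phi')=\xi(\phi').
$$

\begin{lem}\label{trace}
Let $X$ be torsionfree, and let $\theta:I^2/I^3\to X\otimes_RM$ be $R$-linear. Let $\Xi:Q^r\otimes\widetilde P_1\to X\otimes_RP_0$ be a lift of $\theta\Phi(1\otimes\widetilde\psi)$. Then there is a $Q$-linear map $\tau:Z\to X$, depending $R$-linearly on the pair $(\theta,\Xi)$, such that
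$$
\tau(he_i)=\tr\bigl(\phi\mapsto\theta(h\cdot\phi(w_i))\bigr)\qquad\text{for all }h\in I\text{ and }1\le i\le r.
$$
\end{lem}

\begin{proof}
For $c\in Z$, the map $\theta\Phi(c\otimes-):P_0\to X\otimes M$ lifts to some $\gamma_0:P_0\to X\otimes P_0$. The difference $\gamma_0\psi-\Xi(c\otimes-)$ becomes zero in $X\otimes M$. It thus equals $(1\otimes\psi)\gamma_1$ for a unique $\gamma_1:P_1\to X\otimes P_1$. Set
$$
\tau(c)=\tr\gamma_0-\tr\gamma_1.
$$
Any other lift has the form $\gamma_0+(1\otimes\psi)\varepsilon$, and it replaces $\gamma_1$ with $\gamma_1+\varepsilon\psi$. The two added terms have the same trace, so $\tau(c)$ is well defined. Linearity in $c$ and in $(\theta,\Xi)$ follows by taking linear combinations of lifts. If $c=he_i$ with $h\in I$, then $\Xi(c\otimes-)=0$, and $(\gamma_0,\gamma_1)$ lifts the map in the statement.
\end{proof}

\begin{lem}\label{rigid}
Let $\partial$ be a derivation of $Q$, and let $\tau:Z\to\omega$ be a $Q$-linear map with $\tau(he_i)=\partial(h)w_i$ for all $h\in I$ and all $i$. Then there is a $Q$-linear map $\Gamma:Q^r\to\omega$ such that
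$$
\textstyle\sum_i\partial(c_i)w_i=\tau(c)+\Gamma(c)\qquad\text{for all }c=(c_1,\ldots,c_r)\in Z.
$$
\end{lem}

\begin{proof}
The left side is $Q$-linear on $Z$, because $\sum_ic_iw_i=0$. Its difference with $\tau$ vanishes on $IQ^r$, and so is defined on $Z/IQ^r=\ker(R^r\to\omega)$. This difference extends to $R^r$, as $\Ext^1_R(\omega,\omega)=0$.
\end{proof}

\begin{thm}\label{syz}
Let $Q$ be a regular local ring containing $\QQ$. Suppose that $\dim R\le1$, that $\id_RC<\infty$, and that one of the following holds:
\begin{enumerate}[\rm (1)]
\item $I$ is syzygetic.
\item $R$ is generically Gorenstein and $C$ is maximal Cohen--Macaulay.
\end{enumerate}
Then $I$ is a complete intersection.
\end{thm}

\begin{proof}
By Remark \ref{facts}(4), we may assume $Q=k[[x_1,\ldots,x_n]]$ with $k$ algebraically closed. By Remark \ref{facts}(2), it suffices to rule out $r\ge2$. So suppose $r\ge2$. Then $\height(I)\ge2$, since an unmixed ideal of height one is principal.

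Let $J$ be the reduction of $I$ given by Proposition \ref{exist} and Lemma \ref{basic}. At a minimal prime $\q$ of $I$, the image of $J_\q$ in $C_\q$ is a quotient of $M_\q\cong R_\q^q$. Thus the fiber cone of $I_\q$ has dimension at most $q$, and $q\ge\height(I)\ge2$.

Let $X$ be $C\otimes_R\omega$ modulo its torsion, and consider the composition
$$
\Sym^2_R(C)\to C\otimes C=C\otimes\omega\otimes M\to X\otimes M,
$$
in which the first map sends $hh'$ to $h\otimes h'+h'\otimes h$. It factors through a map $\theta:I^2/I^3\to X\otimes M$. In case (1) this is clear, as $\Sym^2_R(C)=I^2/I^3$. In case (2), $I$ is generically a complete intersection by Remark \ref{facts}(2), so the kernel of $\Sym^2_R(C)\to I^2/I^3$ is torsion. On the other hand, $M$ is free in this case, so $X\otimes M$ is torsionfree.

Interchanging the outer factors of $C\otimes\omega=\omega\otimes M\otimes\omega$ induces an involution $\sigma$ of $X$. For $h=v\otimes\phi'\in C$ we have
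$$
\theta(h\cdot\phi(w_i))=(h\otimes w_i)\otimes\phi+(\phi(w_i)\otimes v)\otimes\phi'.
$$
As a function of $\phi$, this has trace $q(h\otimes w_i)+\phi'(w_i)\otimes v=(q+\sigma)(h\otimes w_i)$. The operator $q+\sigma$ is invertible, because $(q+\sigma)(q-\sigma)=q^2-1$ is a unit. Composing the map of Lemma \ref{trace} with its inverse, we obtain $\tau:Z\to X$ such that $\tau(he_i)=h\otimes w_i$ for all $h\in I$.

Let $\cc$ be the ideal of $Q$ generated by the coordinates of all elements of $Z$. Then $I\subseteq\cc\subseteq\n$, and $\omega/\cc\omega$ is free over $Q/\cc$ on $w_1,\ldots,w_r$. Let $\lambda\in\Hom_R(\omega,R)$. Given $i$, choose $j\ne i$. The relation $\lambda(w_i)w_j=\lambda^*(w_j)w_i$ shows that $\lambda(w_i)\in\cc R$. Applying this to the maps $\partial_l\phi$ with $\phi\in M$, we get $\partial_l(I)\subseteq\cc$.

Since $\omega$ is torsionfree, $\partial_l\otimes1:C\otimes\omega\to\omega$ factors through $X$. Its image lies in $\cc\omega$. Now apply Lemma \ref{rigid} to $(\partial_l\otimes1)\tau$. For each $c\in Z$ it gives
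$$
\textstyle\sum_i\partial_l(c_i)w_i=(\partial_l\otimes1)\tau(c)+\Gamma(c)\in\cc\omega,
$$
and hence $\partial_l(c_i)\in\cc$ for all $i$. Thus $\cc$ is a nonzero proper ideal stable under all partial derivatives. Differentiating an element of least order in $\cc$ yields a contradiction.
\end{proof}

\section{Graded and quasi-homogeneous rings}

This section uses the Euler derivation, which is also the basic tool of \cite{AH}, to prove Theorem C. We then assemble Theorem A.

Until Theorem C is proved, $Q=k[x_1,\ldots,x_n]$ and $I\ne0$ are as in that theorem. Put $\alpha_l=\deg x_l$, $\alpha=\sum_l\alpha_l$ and $\E=\sum_l\alpha_lx_l\partial_l$. We may assume that $k$ is algebraically closed. The isomorphism $\omega\otimes_RM\cong C$ is graded. Completion at $\n$ changes neither $\F$ nor $\omega/\n\omega$, so Proposition \ref{exist} supplies a nonzero map $u:\omega\to k$ satisfying \eqref{star}.

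\begin{prop}\label{level}
If $I$ or $\omega$ is generated in a single degree, then $R$ is Gorenstein.
\end{prop}

\begin{proof}
We have $I/\n I\cong(\omega/\n\omega)\otimes_k(M/\n M)$. So in both cases $\omega$ is generated in a single degree. If $\omega$ is not cyclic, then $\ker u$ contains a nonzero element $v$ of that degree. Choose a nonzero homogeneous $\phi\in M$ of least degree. Then $\phi(v)$ is represented by a nonzero form $h\in I$ whose degree $d$ is the least occurring in $I$. For every $i\ge1$, the form $h^i$ is nonzero of degree $id$, while $\n I^i$ vanishes in that degree. Hence $\overline h$ is not nilpotent, contrary to \eqref{star}.
\end{proof}

\begin{prop}\label{dimone}
If $\dim R=1$ and $R$ is generically Gorenstein, then $R$ is Gorenstein.
\end{prop}

\begin{proof}
We localize at $\n$ and use the notation of Section 3, taking $w_i$ homogeneous of degree $\epsilon_i$. The derivation $\partial_l$ induces an $R$-linear map
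$$
\theta_l:I^2/I^3\to C=\omega\otimes M,\qquad hh'\mapsto\partial_l(h)h'+\partial_l(h')h.
$$
We choose lifts $\Xi_l$ as in Lemma \ref{trace} in the following way. For each basis element of $Q^r\otimes\widetilde P_1$, write its image under $\Phi(1\otimes\widetilde\psi)$ as a sum of products $hh'$ with $h,h'\in I$. Fix preimages $\hat h,\hat h'\in\omega\otimes P_0$ of their classes in $C$. Let $\Xi_l$ send the basis element to the corresponding sum of the elements $\partial_l(h)\hat h'+\partial_l(h')\hat h$.

Since $\E(I)\subseteq I$, we have $\sum_l\alpha_lx_l(\theta_l,\Xi_l)=0$. The maps $\tau_l:Z\to\omega$ of Lemma \ref{trace} therefore satisfy $\sum_l\alpha_lx_l\tau_l=0$.

As $\omega$ is torsionfree and generically free of rank one, $\lambda(v)v'=\lambda(v')v$ for all $\lambda\in\Hom_R(\omega,R)$ and $v,v'\in\omega$. So, if $h\in I$ lifts $v\otimes\phi'$, then
$$
\tau_l(he_i)=q\,\partial_l(h)w_i+\partial_l(\phi'(w_i))v=(q+1)\partial_l(h)w_i.
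$$
By additivity the outer terms agree for all $h\in I$. Apply Lemma \ref{rigid} to $\tau_l/(q+1)$ to get maps $\Gamma_l$, and put $\Gamma=\sum_l\alpha_lx_l\Gamma_l$. Then $\Gamma(Q^r)\subseteq\n\omega$, and $\sum_i\E(c_i)w_i=\Gamma(c)$ for $c\in Z$. For a homogeneous relation $c$, Euler's formula gives $\sum_i\E(c_i)w_i=-\sum_i\epsilon_ic_iw_i$.

It follows that the map $e_i\mapsto\epsilon_iw_i+\Gamma(e_i)$ kills $Z$. It induces an endomorphism of $\omega$, which is multiplication by an element of $R$. Reducing modulo $\n$, we see that $\epsilon_1=\cdots=\epsilon_r$. Proposition \ref{level} completes the proof.
\end{proof}

Over an Artinian ring the symmetry used above can fail. We compute the degree of a socle element instead.

\begin{prop}\label{artin}
If $\dim R=0$, then $I$ is a complete intersection.
\end{prop}

\begin{proof}
Take $\omega=\Hom_k(R,k)$. The module $M$ is free. Choose a homogeneous basis $\phi_1,\ldots,\phi_a$, and let $\pi_j:C\to\omega$ be the corresponding projections, so that $\sum_j\phi_j\pi_j$ is the identity of $C$.

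The elements $v\in\omega$ for which all $\overline{\phi_j(v)}$ are nilpotent form a proper graded submodule containing $\ker u$. Hence $\ker u$ is graded. So there is a form $z\in Q$, of degree $s$ say, such that $\n z\subseteq I$ and $u(v)=v(z)$ for all $v$. Choose a homogeneous $w\in\omega$ with $u(w)=1$, and lift $\phi_j(w)$ to a form $f_j\in I$ of degree $d_j>0$. By Lemma \ref{basic}, the ideal $J=(f_1,\ldots,f_a)$ is $\n$-primary, and we may assume that $\overline{f_1}$ is not nilpotent. We claim that
\begin{equation}\label{socle}
s+\alpha=d_1+\cdots+d_a.
\end{equation}

By \eqref{HV} there are elements $b_{jl}\in Q$ such that
\begin{equation}\label{b}
\partial_l(\phi_j(v))\,w=b_{jl}v\qquad\text{for all }v\in\omega.
\end{equation}
Put $b_j=\sum_l\alpha_lx_lb_{jl}$. As $\E(I)\subseteq I$, we have $b_j\omega=0$, and so $b_j\in I$. For $h\in I$, equation \eqref{b} gives $\partial_l(h)w=\sum_jb_{jl}\pi_j(h)$. Substitute $h=\alpha_lx_lz$ and sum over $l$ to get
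$$
\textstyle(s+\alpha)zw=\sum_j\pi_j(b_jz)=\sum_jz\,\pi_j(b_j).
$$
Evaluating at $1\in R$ yields $s+\alpha=\sum_ju(\pi_j(b_j))$. Thus \eqref{socle} will follow once we show $u(\pi_j(b_j))=d_j$.

Fix $j$, and put
$$
\textstyle y_l=\partial_lf_j-b_{jl},\qquad y=\sum_l\alpha_lx_ly_l=d_jf_j-b_j\in I.
$$
As $\pi_j(f_j)=w$, we must prove $u(\pi_j(y))=0$. Taking $v=w$ in \eqref{b} gives $y_lw=0$. Applying $\phi_1$ and $\partial_m\phi_1$ to this equality, we find
$$
y_lf_1\in I^2\qquad\text{and}\qquad y_l\,\partial_mf_1\in I\qquad(1\le l,m\le n).
$$
Let $g_{lm}\in I$ lift $\phi_1\pi_j(y_l\,\partial_mf_1)$, and let $g\in I$ lift $\phi_1\pi_j(y)$. By the linearity of $\phi_1\pi_j$ and Euler's formula,
$$
\textstyle\sum_m\alpha_mx_mg_{lm}\in I^2\qquad\text{and}\qquad\sum_l\alpha_lx_lg_{lm}-g\,\partial_mf_1\in I^2.
$$
Computing $\sum_{l,m}\alpha_l\alpha_mx_lx_mg_{lm}$ in these two ways shows that $d_1f_1g\in\n I^2$. So $\overline{f_1}\,\overline g=0$ in $\F$. By \eqref{star}, $\overline g$ differs from $u(\pi_j(y))\overline{f_1}$ by a nilpotent element. Since $\overline{f_1}$ is not nilpotent, $u(\pi_j(y))=0$. This proves \eqref{socle}.

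As $z\notin J$, graded local duality shows that $\Ext^n_Q(Q/J,Q)$ is nonzero in degree $-s-\alpha$. Because $J$ has grade $n$, this module is the $n$-th Koszul cohomology of $f_1,\ldots,f_a$; see \cite[Theorem 1.6.16]{BH}. It is therefore a subquotient of the direct sum of the modules $Q(\sum_{j\in S}d_j)$, where $S$ runs over the $n$-element subsets of $\{1,\ldots,a\}$. Hence $s+\alpha\le\sum_{j\in S}d_j$ for some such $S$, and \eqref{socle} forces $a=n$.

Now $Q/J$ is a complete intersection with socle degree $\sum_jd_j-\alpha=s$, so $z$ spans its socle. The ideal $I/J$ does not contain $z$, and consequently $I=J$.
\end{proof}

Theorem C follows from these three propositions and Remark \ref{facts}(2). We can now prove the main result.

\begin{proof}[Proof of Theorem A]
By Theorem B and Remark \ref{facts}(2), it is enough to show that $R_\q$ is Gorenstein whenever $\height(\q/I)\le1$. We treat the minimal primes of $I$ first. Thus, when $\height(\q/I)=1$, we may assume that $R_\q$ is generically Gorenstein.

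Under (1) there is nothing to prove. Under (2) we apply \cite[Theorem A]{GK}: a licci ideal of a Gorenstein local ring is a complete intersection if its conormal module has finite injective dimension. Under (3) we apply Theorem \ref{syz}(1). Under (4), the nonzero module $C_\q$ has positive depth. So $\dim R_\q=1$, and Theorem \ref{syz}(2) applies.

Assume (5), and replace $Q$ and $R$ with the completions of $Q_\q$ and $R_\q$. If $I\nsubseteq\n^2$, then some partial derivative maps $C$ onto $R$. In that case $R$ is a direct summand of $C$, and hence is Gorenstein. Suppose $I\subseteq\n^2$. Write $R$ as the completion of a graded ring $K[y_1,\ldots,y_n]/I'$, where $K$ is a field and $I'\subseteq(y_1,\ldots,y_n)^2$ is homogeneous. Since $K$ has characteristic zero, the map $K\to R$ lifts to $Q$. Lifting the $y_l$ as well gives a surjection $K[[y_1,\ldots,y_n]]\to Q$ between regular local rings of the same dimension. It is an isomorphism, under which $I'$ generates $I$. Parts (2) and (3) of Theorem C now show that $R$ is Gorenstein.
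\end{proof}

\begin{cor}\label{classes}
Let $Q$ be a regular local ring containing $\QQ$, and assume $\id_R(I/I^2)<\infty$. Then $I$ is a complete intersection in each of the following cases:
\begin{enumerate}[\rm (1)]
\item $R$ is normal.
\item $I$ is syzygetic; for instance, $I$ is of linear type.
\item $R$ is reduced and $I^2=I^{(2)}$.
\item $R$ is a localization of an affine semigroup ring $K[H]$ over a field $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Cases (1) and (2) are immediate from Theorem A. In case (3), condition (1) of that theorem holds at the minimal primes of $I$, and condition (4) holds elsewhere.

For (4), let $\p$ be a prime of height one in the domain $S=K[H]$. If $\p$ contains no monomial, then $S_\p$ is a localization of a Laurent polynomial ring, and so is regular. Otherwise $\p$ is minimal over a monomial, and is therefore spanned by the monomials outside a facet of $H$. An integral linear form defining this facet gives $S$ a nonnegative grading with $\p=S_{>0}$. Let $K'$ be the fraction field of $S_0$. Then $S_\p$ is the localization of the positively graded $K'$-algebra $S\otimes_{S_0}K'$ at its irrelevant ideal, so it is quasi-homogeneous.
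\end{proof}

\section{Ideals of height three}

In height three, a map satisfying \eqref{star} can be found without derivations. The replacement is the classification of Tor algebras due to Weyman \cite{W} and to Avramov, Kustin and Miller \cite{AKM}. We recall the part that is needed; the multiplication tables are displayed in \cite[Section 2]{CVW}.

Let $I$ be perfect of grade three. The minimal free resolution $(F,d)$ of $R$ over $Q$ admits a differential graded algebra structure, which induces the product on $A=\Tor^Q(R,k)$. Put $V=\{x\in A_1\mid xA_2=0\}$. If $I$ is not a complete intersection, then one of the following holds:
\begin{enumerate}[\rm (i)]
\item $\dim_kA_1/V\le2$ (the classes $\mathbf B$, $\mathbf H$ and $\mathbf T$).
\item $A_1A_1=0$ and $\dim_kA_1A_2=1$ (the class $\mathbf G$).
\end{enumerate}

\begin{proof}[Proof of Theorem D]
By Remark \ref{facts}(1), $R$ is Cohen--Macaulay, so $I$ is perfect. Moreover, $C\cong\omega\otimes_RM$, so $r=\mu(\omega)$ divides $\mu(I)$. In height one, $I$ is principal. In height two, $\mu(I)=r+1$ by the Hilbert--Burch theorem, whence $r=1$ and $\mu(I)=2$. Suppose that $I$ has height three and is not a complete intersection.

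We have $\omega=F_3^*/Z$, where $Z$ is the image of $d_3^*$. There are identifications
$$
A_1=\F_1,\qquad\omega/\n\omega=A_3^*,\qquad Z/\n Z=A_2^*.
$$
Let $x\in F_1$ and $\eta\in F_3^*$, and put $h=d_1(x)$. For $y\in F_3$, the Leibniz rule and $xy=0$ give $hy=x\,d_3(y)$. So the class of $h\eta$ in $Z/\n Z$ is the functional $\eta(x\cdot-)$ on $A_2$. Each $\phi\in M$ lifts to a map $F_3^*\to I$, which sends $\n Z$ into $\n I^2$. Hence, for $x\in A_1$, $\eta\in A_3^*$ and $\phi\in M$,
\begin{equation}\label{product}\tag{$**$}
\eta(xA_2)=0\quad\Longrightarrow\quad x\cdot\overline{\phi(\eta)}=0\ \text{ in }\F.
\end{equation}
The elements $\overline{\phi(\eta)}$ span $\F_1$, so every $x\in V$ has square zero in $\F$. Therefore $\dim_kA_1/V\ge\dim\F\ge3$, and we are in case (ii). Let $u:\omega\to k$ be evaluation at a generator of $A_1A_2$. By \eqref{product}, $u$ satisfies \eqref{star}.

Assume first that $\dim R\le1$. We use the notation of Section 3 with $Q^r=F_3^*$. The map $\Phi$ is a minimal free cover of $I$. Let $y_1,\ldots,y_a$ be a basis of $\widetilde P_0$. Choose $\eta\in Q^r$ whose image in $\omega$ is not in $\ker u$, and put $f_j=\Phi(\eta\otimes y_j)$. By Lemma \ref{basic}(1), we have $a\ge3$, and we may assume that $\overline{f_1}$ is not nilpotent. Consider the Koszul relation
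$$
\zeta=f_1\eta\otimes y_2-f_2\eta\otimes y_1\in Z\otimes\widetilde P_0.
$$
As $A_1A_1=0$, it lies in $\n\ker\Phi\subseteq\n\,\Phi^{-1}(I^2)$. So we can write $\zeta=\zeta'+(1\otimes\widetilde\psi)(\xi)$ with $\zeta'\in\n Z\otimes\widetilde P_0$ and $\xi\in Q^r\otimes\widetilde P_1$. Then $(1\otimes\widetilde\psi)(\xi)\in Z\otimes\widetilde P_0$. Since $\omega\otimes\psi$ is injective, $\xi$ belongs to $Z\otimes\widetilde P_1$. The entries of $\widetilde\psi$ are in $\n$, and it follows that $\zeta\in\n Z\otimes\widetilde P_0$. In particular $f_1\eta\in\n Z$, so that $f_1^2=\Phi(f_1\eta\otimes y_1)\in\n I^2$. This contradicts the choice of $f_1$, and proves the theorem when $\dim R\le1$.

In general, the case just proved shows that $R$ is Gorenstein in codimension one. By Lemma \ref{basic}(3), $R$ is Gorenstein. Then $I$ is a complete intersection by Remark \ref{facts}(2), a contradiction.
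\end{proof}

\begin{rem}\label{left}
Suppose that the question has a negative answer for some $Q$ containing $\QQ$. Localize at a minimal prime of the non-Gorenstein locus of $R$. By Theorems A and B, the resulting counterexample is either Artinian, or a one-dimensional generic complete intersection whose conormal module has nonzero torsion. In both cases the ring is not quasi-homogeneous, and the ideal is neither licci nor syzygetic. By Theorem D, the ideal has height at least four. We have not been able to exclude these cases.
\end{rem}

\end{document}
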